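\documentclass[12pt, notitlepage]{amsart}
\usepackage{latexsym, amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Shokurov's index conjecture: The optimal bound for toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $x$ be a point of an $n$-dimensional pair $(X,B)$, where $B$ has {\sl standard} coefficients, that is, coefficients of the form $1-1/m$. The {\sl index} at $x$ is the least positive integer $r$ for which $r(K_X+B)$ is Cartier at $x$. Shokurov's index conjecture predicts that $r$ is bounded in terms of $n$ and the minimal log discrepancy at $x$. We study how large such a bound has to be, and for toric pairs with integral minimal log discrepancy we find its exact value in all large dimensions.

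The conjecture is known for surfaces (Chen and Han \cite{CH}), terminal threefolds (Han, Liu and Luo \cite{HLL}), toric pairs (Ambro \cite{Am}), and quotient singularities (Nakamura and Shibata \cite{NS}). Kawakita \cite{K} obtained the explicit bound $6$ for canonical threefold singularities with minimal log discrepancy $1$. In arbitrary dimension the emphasis has been on the existence of a bound, and as far as we know its order of magnitude has not been determined even for toric singularities.

The toric problem may be phrased entirely in terms of lattice points. An affine toric variety with a torus-fixed point $x$ is given by a lattice $N$ of rank $n\ge 2$ and a strictly convex $n$-dimensional rational cone $\sigma$. If the invariant divisor belonging to a primitive ray generator $v_i$ has coefficient $1-1/m_i$ in $B$, put $e_i=m_iv_i$. The divisor $K_X+B$ is $\mathbb Q$-Cartier precisely when there is a linear functional $\ell$ with $\ell(e_i)=1$ for all $i$. The minimal log discrepancy $a$ and the index $r$ at $x$ are then given by
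\begin{equation}\label{1.1}
a=\min\{\ell(v):\ v\in N\cap \operatorname{int}\sigma\}, \qquad \ell(N)=\tfrac 1r\Z .
\end{equation}
We call a lattice point attaining this minimum a {\sl minimal point}.

\begin{definition}
Let $I(n,q)$ be the supremum of the indices of $n$-dimensional toric pairs as above for which $qa$ is an integer.
\end{definition}

Given a positive integer $q$, put
$$
u_1=q,\qquad u_{t+1}=u_t(u_t+1),\qquad y_t=\frac1{u_t+1},\qquad u=u_{n-1}.
$$
The numbers $u_t+1$ are pairwise coprime, and
\begin{equation}\label{1.2}
y_t=\frac 1{u_t}-\frac1{u_{t+1}},\qquad y_1\cdots y_t=\frac{q}{u_{t+1}}.
\end{equation}
When $q=1$, the numbers $s_t=u_t+1$ form Sylvester's sequence $2,3,7,43,1807,\ldots$.

\begin{theorem}\label{thm1}
For every $n\ge 2$ there is an $n$-dimensional toric pair with standard coefficients, minimal log discrepancy $1$, and index $2(s_{n-1}-1)^2$. For all sufficiently large $n$,
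$$
I(n,1)=2(s_{n-1}-1)^2 .
$$
\end{theorem}

In dimensions $2$, $3$, $4$, $5$ these examples have indices $2$, $8$, $72$, $3528$. The boundary makes little difference: in Section 5 we also give examples with $B=0$, minimal log discrepancy $1$, and index $2u^2-2u+1$, where $u=s_{n-1}-1$. The upper bound in Theorem \ref{thm1} is a special case of the next result, which determines $I(n,q)$ asymptotically as either $n$ or $q$ grows.

\begin{theorem}\label{thm2}
For all $n\ge 2$ and $q\ge 1$ we have
$$
2u^2-u\le I(n,q)\le (2n-2)^{n-1}u^2 .
$$
For all but finitely many pairs $(n,q)$ we have $I(n,q)\le 2u^2$.
\end{theorem}

No $\mathbb Q$-factoriality is assumed. The results fall short of a complete answer in two respects. We have not determined the finitely many possible exceptions, and for $q>1$ the two bounds differ by $u$. We also prove nothing about Shokurov's conjecture for non-toric singularities, beyond the lower bound that our examples impose on any answer.

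The proof combines a packing argument with methods from the study of lattice simplices. The use of Minkowski's theorem to move an interior lattice point away from the boundary goes back to Hensley \cite{H} and Pikhurko \cite{P}, and Lemma \ref{lem2.3} is a version of Averkov's product--sum inequalities \cite{Av1,Av2}. The comparison with Sylvester's sequence in Lemma \ref{lem3.1} follows Soundararajan's argument for Egyptian fractions \cite{S}. The closest earlier sharp result is that of Averkov, Kr\"umpelmann and Nill \cite{AKN}, who found that $2(s_d-1)^2$ is the largest normalized volume of a lattice $d$-simplex ($d\ge 3$) with exactly one interior lattice point. Their extremal barycentric coordinates reappear in our examples. In our problem, however, there may be arbitrarily many minimal points, the volume is unbounded, and the cone need not be simplicial. We note also that numbers of the form $(s_t-1)(2s_t-3)$, which is the lower bound of Theorem \ref{thm2} for $q=1$, occur as indices of the Calabi--Yau pairs of Esser, Totaro and Wang \cite{ETW}.

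\section{Toward the proof of Theorem \ref{thm2}}

\noindent Fix $N$, $\sigma$, $\ell$ as in \eqref{1.1}, with $qa\in\Z$, and put $N_0=\{v\in N:\ \ell(v)\in \Z\}$. Thus $[N:N_0]=r$. In this section we choose a minimal point carefully, and derive two inequalities for its coordinates.

Choose as few of the generators as possible, say $e_1,\ldots,e_k$, so that they span an $n$-dimensional cone with a minimal point in its interior. Steinitz's theorem, applied in the hyperplane $\ell=1$, gives $k\le 2n-2$. We replace $\sigma$ by this subcone, which changes neither $a$ nor $r$. Put
$$
d=k-n,\qquad W=\Big\{w\in \R^k:\ \sum_i w_ie_i=0\Big\}.
$$
Then $W$ has dimension $d$, and the entries of each $w\in W$ sum to zero.

We say that $b\in\R^k$ {\sl represents} the point $\sum b_ie_i$. The interior of $\sigma$ consists of the points having a representation with positive entries. In a positive representation of a minimal point every entry is at most $1$, since otherwise we could subtract some $e_i$. Among all minimal points $\beta$ and all their representations $b$, choose one that maximizes
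$$
\eps=\min_i b_i>0 .
$$
Subject to this, we take the number of entries equal to $\eps$ as small as possible if $d=0$, and as large as possible if $d>0$. Define $\phi_i\in W^*$ by $\phi_i(w)=w_i/b_i$.

\begin{lemma}\label{lem2.1}
The generators may be numbered so that $b_1\ge\dots\ge b_k$, that $b_n=\dots=b_k=\eps$, and that $0$ lies in the convex hull of $\phi_n,\ldots,\phi_k$. Moreover, we may arrange that $e_1,\ldots,e_{n-1}$ and $f=e_n+\dots+e_k$ form a basis of $N\otimes\R$, in which every $e_i$ has a non-negative last coordinate.
\end{lemma}
\begin{proof}
This is clear if $d=0$, so suppose $d>0$, and put $J=\{i:\ b_i=\eps\}$. The convex hull of the $\phi_i$ with $i\in J$ contains $0$, for otherwise some $w\in W$ would be positive on $J$, and moving $b$ in the direction $w$ would increase $\eps$.

Next suppose that $w\in W$ has $\phi_i(w)=\tau$ for all $i\in J$. By what we have just seen, $\tau=0$. If $w\neq0$ then $w$ has a negative entry, and moving $b$ in the direction $w$ until a new entry reaches $\eps$ would enlarge $J$. Hence $w=0$, which means that the $\phi_i$ with $i\in J$ span $W^*$ affinely.

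By Carath\'eodory's theorem we may therefore choose $d+1$ of them that form an affine basis and have $0$ in their convex hull. Number these $\phi_n,\ldots,\phi_k$, and write $0=\sum_{i\ge n}\lambda_i\phi_i$ with $\lambda_i\ge0$ and $\sum\lambda_i=1$. An element of $W$ that vanishes at all $i\ge n$ is zero, so $e_1,\ldots,e_{n-1}$ are independent. Since $\sum_{i\ge n}\lambda_iw_i=0$ on $W$, there is a linear functional sending $e_i$ to $0$ for $i<n$ and to $\lambda_i$ for $i\ge n$. It sends $f$ to $1$, and is the required last coordinate.
\end{proof}

We use this basis to identify $N\otimes \R$ with $\R^n$. Thus $\Z^n\subset N_0$ and $\beta=(b_1,\ldots,b_{n-1},\eps)$. The last coordinates of the elements of $N_0$ form a group $\frac1M\Z$. Since $q\beta\in N_0$, the number
$$
j=qM\eps
$$
is a positive integer. Let $K\subset N_0/\Z^n$ be the subgroup on which the last coordinate vanishes modulo $1$, so that $[N:\Z^n]=rM|K|$.

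\begin{lemma}\label{lem2.2}
Let $\Omega\subset \R^{n-1}\times(0,\eps)$ be a non-empty bounded open set that maps injectively to $\R^n/\Z^n$, and suppose that $\beta+(\Omega-\Omega)\subset\operatorname{int}\sigma$. Then some translate of $\Omega$ meets $N$ in a set $Y$ that lies in a single coset of $N_0$ and satisfies
\begin{equation}\label{2.1}
\frac{r\vol(\Omega)}{q\eps}\, j|K|\le |Y|\le \lceil j/q\rceil\,|K| .
\end{equation}
In particular $r\vol(\Omega)\le q\eps$.
\end{lemma}
\begin{proof}
On average a translate of $\Omega$ contains $rM|K|\vol(\Omega)$ points of $N$, and this is the left side of \eqref{2.1}. Take a translate containing at least that many. If $x$ is a difference of two points of $Y$, then $\beta+x$ and $\beta-x$ are both interior lattice points of $\sigma$, so the minimality of $\beta$ forces $\ell(x)=0$. Thus $Y$ lies in one coset of $N_0$. The last coordinates of its points lie in a coset of $\frac1M\Z$ and in an open interval of length $j/(qM)$, and so take at most $\lceil j/q\rceil$ values. By injectivity, each value is taken at most $|K|$ times.
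\end{proof}

The box $(0,b_1)\times\dots\times(0,b_{n-1})\times(0,\eps)$ satisfies the hypotheses of the lemma, and therefore
\begin{equation}\label{2.2}
r\le \frac{q}{b_1\cdots b_{n-1}} .
\end{equation}
The next lemma will bound this product from below. It does not depend on how the generators are numbered.

\begin{lemma}\label{lem2.3}
Let $c$ be a positive representation of $\beta$, and let $1\le t<k$ and $\kappa>0$. Suppose that $c_i\ge\eps$ for $i\le t$, and that $(1+\kappa)c_i>\eps$ for $i>t$. Suppose also that some $v\in\R^k$ with $v_i=\kappa c_i$ for all $i>t$ represents a point of $N_0$. Then
$$
\prod_{i\le t}(c_i-\eps)\le \kappa\sum_{i>t}c_i .
$$
For $\kappa=q$ one may always take $v=qc$.
\end{lemma}
\begin{proof}
Consider the vectors $x=mv+z$, with $m\in\Z$ and $z\in\Z^t\times\{0\}$, whose entries sum to zero. Their first $t$ entries form a lattice in $\R^t$. It is generated by the integer vectors of sum zero and one further vector of sum $-\kappa\sum_{i>t}c_i$, and so has determinant $\kappa\sum_{i>t}c_i$. If the lemma fails, Minkowski's theorem gives such an $x\ne0$ with $|x_i|<c_i-\eps<1$ for all $i\le t$. Then $m\neq0$, and we may suppose $m>0$. Now $c+x$ represents a minimal point and all its entries exceed $\eps$, contrary to the choice of $\eps$.
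\end{proof}

\section{Comparison with Sylvester's sequence}

\noindent We begin with an identity. Let $c_1\ge\dots\ge c_t>0$ and $z_1,\ldots,z_t>0$. Put $T_h=\sum_{i=h}^t(c_i-z_i)$ and $g(x)=x-1-\log x\ge0$, and interpret $1/c_0$ as $0$. Partial summation gives
\begin{equation}\label{3.1}
\sum_{i\le t}\log\frac{c_i}{z_i}=\sum_{h\le t}T_h\Big(\frac1{c_h}-\frac1{c_{h-1}}\Big)+\sum_{i\le t}g\Big(\frac{z_i}{c_i}\Big).
\end{equation}
In particular $\prod c_i\ge\prod z_i$ whenever all the $T_h$ are non-negative.

\begin{lemma}\label{lem3.1}
Let $Q>0$, and put $U_1=Q$ and $U_{t+1}=U_t(U_t+1)$. Suppose that $A\ge1/Q$ and $c_1\ge\dots\ge c_m\ge0$, and put $A_t=A-c_1-\dots-c_t$. If $c_1\cdots c_t\le QA_t$ for $1\le t\le m$, then $A_t\ge1/U_{t+1}$ for $0\le t\le m$.
\end{lemma}
\begin{proof}
Let $t\ge1$ be the first index at which the conclusion fails. Then $c_t>0$, and for each $h\le t$
$$
\sum_{i=h}^tc_i=A_{h-1}-A_t>\frac1{U_h}-\frac1{U_{t+1}}=\sum_{i=h}^t\frac1{U_i+1}.
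$$
By \eqref{3.1} we get $QA_t\ge c_1\cdots c_t\ge Q/U_{t+1}$, a contradiction.
\end{proof}

By Lemma \ref{lem2.3}, we may apply this with $Q=q$, $A=a$ and $c_i=b_i-\eps$. Here $A_t=t\eps+\sum_{i>t}b_i\le kb_{t+1}$, and so
\begin{equation}\label{3.2}
b_i\ge \frac1{ku_i}\qquad (1\le i\le n-1).
\end{equation}
Since $u_1\cdots u_{n-1}\le u^2/q$ by \eqref{1.2}, it follows from \eqref{2.2} that
\begin{equation}\label{3.3}
r\le k^{n-1}u^2\le(2n-2)^{n-1}u^2.
\end{equation}
This is the general upper bound of Theorem \ref{thm2}. For $n=2$ it already gives $r\le 2u^2$.

Suppose now that the last assertion of Theorem \ref{thm2} is false. Only finitely many pairs $(n,q)$ have $u$ below a given bound, so there is a sequence of toric pairs with
\begin{equation}\label{3.4}
n\ge3,\qquad r>2u^2,\qquad u\to\infty .
\end{equation}
We may assume that either $n\to\infty$, or $n$ is constant and $q\to\infty$. For the rest of this section, and in Sections 4 and 6, we work along this sequence. We write $O^*(Z)$ for a quantity of absolute value at most $n^{Cn}Z$ with $C$ an absolute constant, and put $\eta=u^{-1/2}$. Note that $u_{n-2}<1/\eta<u_{n-2}+1$. Since $u_t\ge\max(q,2^{2^{t-2}})$ for $t\ge2$, and $u_1=q$, we have $O^*(u_t^{-\gamma})=o(1)$ for any fixed $\gamma>0$ and $t\ge\lfloor n/2\rfloor$.

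\begin{proposition}\label{prop3.2}
Let $c$ be the decreasing rearrangement of a representation $b'$ of $\beta$ with $\frac23\le b'_i/b_i\le\frac43$ for all $i$. Put $R_t=\sum_{i>t}c_i$ and $E_t=\prod_{i\le t}c_i/y_i$. Then the following hold, uniformly in $b'$.

(i). For $0\le t\le n-2$ we have $R_t\ge(1-O^*(\eta))/u_{t+1}$.

(ii). For $\lfloor n/2\rfloor\le t\le n-2$ we have $E_t\ge1-O^*(1/u_t)$. If moreover $E_t=1+o(1)$, then $c_i/y_i=1+O(|\log E_t|)+O^*(1/u_t)$ for all $i\le t$.

(iii). Every $c_i$ lies within $o(n^{-2})$ of the set $\{0,y_1,\ldots,y_{n-2}\}$.
\end{proposition}
\begin{proof}
By \eqref{2.2} and \eqref{3.4} we have $\prod_{i<n}u_ib_i\le1$, so \eqref{3.2} gives $1/k\le u_ib_i\le k^{n-2}$ for $i<n$. Since $\frac23\le c_i/b_i\le\frac43$, both $u_ic_i$ and its reciprocal are $O^*(1)$ for $i<n$. In particular $R_t=O^*(1/u_{t+1})$ for $t\le n-2$, and $\eps/c_i=O^*(\eta)$ for $i\le n-2$. Also $(1+q)c_i>\eps$ for all $i$. Lemma \ref{lem2.3} therefore gives
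\begin{equation}\label{3.5}
c_1\cdots c_t\le QR_t\quad(1\le t\le n-2),\qquad\text{where } q\le Q=(1+O^*(\eta))q.
\end{equation}
By induction $U_t\le(Q/q)^{2^{t-1}}u_t$, and so (i) follows from Lemma \ref{lem3.1}.

For $h\le t\le n-2$, part (i) gives
$$
\sum_{i=h}^tc_i=R_{h-1}-R_t\ge\frac{1-\rho}{u_h},\qquad\text{where } 0\le\rho=O^*(1/u_t).
$$
When $t\ge\lfloor n/2\rfloor$ we have $\rho=o(1)$, and we apply \eqref{3.1} with $z_i=(1-\rho)y_i$. All the $T_h$ are non-negative by \eqref{1.2}, so the left side $S=\log E_t+O(n\rho)$ is non-negative. This is the first claim in (ii). If $S=o(1)$, then each $g(z_i/c_i)$ is $o(1)$, so $c_i=(1+o(1))y_i$. As $y_h\le\frac23y_{h-1}$, it follows that $1/c_h-1/c_{h-1}\ge1/(4y_h)$, and hence $T_h\le4Sy_h$. Since $c_i-z_i=T_i-T_{i+1}$, with $T_{t+1}=0$, the second claim follows.

If $n$ is constant, (iii) holds because $c_1=O(1/q)$. Otherwise put $t_0=\lfloor n/2\rfloor$. For $t_0\le t\le n-3$ we have $c_{t+1}=R_t-R_{t+1}=(1-O^*(1/u_{t_0}))R_t$, and \eqref{3.5} gives $R_t\ge(1-O^*(\eta))E_ty_{t+1}$. Thus
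$$
E_{t+1}\ge(1-\xi)E_t^2,\qquad\text{with } 0\le\xi=O^*(1/u_{t_0}).
$$
Iterating, $\log E_{n-2}\ge2^{n-2-t_0}\log((1-\xi)E_{t_0})$. But $\log E_{n-2}=O(n^3)$, and together with (ii) this shows that $|\log E_{t_0}|=o(n^{-2})$. Now (ii) gives $c_i=y_i+o(n^{-2})$ for $i\le t_0$, and the remaining $c_i$ are $O^*(1/u_{t_0})=o(n^{-2})$.
\end{proof}

Take $b'=b$, and note that $R_{n-2}\le(d+2)b_{n-1}$. Parts (i) and (ii) give
\begin{equation}\label{3.6}
b_1\cdots b_{n-1}=\frac qu\,E_{n-2}\,b_{n-1}\ge(1-O^*(\eta))\frac{q}{(d+2)u^2}.
\end{equation}

\section{Proof of Theorem \ref{thm2}: Restricting to simplicial cones}

\noindent In this section we show that \eqref{3.4} forces $d=0$ once $u$ is large. Suppose that $d\ge1$. The estimate \eqref{3.6} loses a factor $(d+2)/2$ compared with the simplicial case, and we shall recover a factor $2^d$ by applying Lemma \ref{lem2.2} to the zonotope
$$
\Omega=\Big\{\sum_{i=1}^kx_ie_i:\ 0<x_i<b_i\Big\}.
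$$
Clearly $\beta+(\Omega-\Omega)\subset\operatorname{int}\sigma$, and by Lemma \ref{lem2.1} the last coordinate on $\Omega$ lies in $(0,\eps)$.

\begin{lemma}\label{lem4.1}
We have $\vol(\Omega)\ge2^d\,b_1\cdots b_{n-1}\,\eps$.
\end{lemma}
\begin{proof}
Let $P\subset W^*$ be the convex hull of $\phi_1,\ldots,\phi_k$. Every non-zero $w\in W$ has a negative entry, so $0$ is an interior point of $P$.

We claim that each vertex $\phi$ of $P$ equals $\phi_i$ for at least two indices $i$. Choose $w\in W$ such that $\phi(w)=-1$, and $\phi_i(w)>-1$ whenever $\phi_i\ne\phi$. Then $b+w$ is a non-negative representation of $\beta$, which vanishes exactly where $\phi_i=\phi$. Suppose that this happens for a single $i$. Since $w_i\neq0$, the remaining $k-1$ generators span an $n$-dimensional cone, and $\beta$ lies in its interior. This contradicts the choice of $k$, and proves the claim.

The volume of $\Omega$ is the sum of $|\det(b_ie_i:\ i\notin F)|$ over all $d$-element subsets $F$ of $\{1,\ldots,k\}$. The maximal minors of a matrix are proportional, up to sign, to the complementary minors of a basis of its kernel. Hence the term belonging to $F$ equals $\gamma\,|\det(\phi_i:\ i\in F)|$, with $\gamma>0$ independent of $F$. By Lemma \ref{lem2.1}, the terms with $F\subset\{n,\ldots,k\}$ sum to
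$$
b_1\cdots b_{n-1}\,\eps=\gamma\,d!\vol\big(\operatorname{conv}(\phi_n,\ldots,\phi_k)\big)\le\gamma\,d!\vol(P).
$$
On the other hand, triangulate the boundary of $P$ using its vertices, and take cones from $0$. By the claim, each simplex of the triangulation arises from at least $2^d$ sets $F$. Therefore $\vol(\Omega)\ge2^d\gamma\,d!\vol(P)$.
\end{proof}

\begin{lemma}\label{lem4.2}
If $u$ is large, then $\Omega$ maps injectively to $\R^n/\Z^n$.
\end{lemma}
\begin{proof}
For $w\in W$ put $\Vert w\Vert=\max_i|w_i|/b_i$. If $\Vert w\Vert\le1$, then Proposition \ref{prop3.2}(iii) applies to $b+\tau w$ for all $|\tau|\le\frac13$. An interval of length $\frac23|w_i|$ is thus covered by $n$ intervals of length $o(n^{-2})$. By homogeneity,
\begin{equation}\label{4.1}
\max_i|w_i|=o(\Vert w\Vert/n)\qquad\text{uniformly for } w\in W.
\end{equation}

Suppose that $\sum x_ie_i$ is a non-zero element of $\Z^n$, with $|x_i|<b_i$ for all $i$. Its last coordinate is less than $\eps$ in size and so vanishes. It therefore equals $\sum_{i<n}z_ie_i$ with integers $z_i$, not all zero. Subtracting, we find $w\in W$ with $|w_i|<\eps$ for $i\ge n$, and with $\max|w_i|>1-b_1\ge\frac12-o(1)$. By \eqref{4.1} we have $\Vert w\Vert\ge8n$. Scale $w$ down so that $\Vert w\Vert=2n$. Now $|w_i|\le\eps/4$ for $i\ge n$, some $i<n$ has $|w_i|=2nb_i$, and every $w_i$ is $o(1)$ by \eqref{4.1}.

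Put $p=\sum_{i<n}w_ie_i=-\sum_{i\ge n}w_ie_i$, and consider
$$
\Omega'=\big((0,b_1)\times\dots\times(0,b_{n-1})\times(0,3\eps/4)\big)+(0,1)\,p .
$$
The first expression for $p$ shows that $\Omega'$ lies in $\R^{n-1}\times(0,\eps)$, that it maps injectively to $\R^n/\Z^n$, and that its volume is at least $\frac32n\,b_1\cdots b_{n-1}\eps$. The second shows that $\beta+(\Omega'-\Omega')\subset\operatorname{int}\sigma$. Since $d+2\le n$, Lemma \ref{lem2.2} and \eqref{3.6} give $r\le(\frac23+o(1))u^2$, contrary to \eqref{3.4}.
\end{proof}

Lemma \ref{lem2.2} now applies to $\Omega$. With Lemma \ref{lem4.1} and \eqref{3.6} it yields
$$
r\le(1+o(1))\frac{d+2}{2^d}\,u^2\le\Big(\frac32+o(1)\Big)u^2,
$$
which again contradicts \eqref{3.4}. Thus $d=0$.

\section{Examples with large index}

\noindent All our examples come from lattices in the plane. We take $\sigma$ to be the positive orthant of $\R^n$, with the $e_i$ the standard basis vectors and $\ell$ the sum of the coordinates. We regard $\R^2$ as the span of the last two basis vectors, and in this section put
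$$
\beta=\Big(y_1,\ldots,y_{n-2},\frac1{2u},\frac1{2u}\Big).
$$

\begin{lemma}\label{lem5.1}
Let $L\subset\R^2$ be a lattice that contains $\Z^2$ and $(\frac1{2q},\frac1{2q})$, and has no non-zero point in the open square $(-\frac1{2u},\frac1{2u})^2$. Then the lattice $N=\Z^n+\Z\beta+L$ has $a=1/q$ and $\ell(N)=\ell(L)$.
\end{lemma}
\begin{proof}
By \eqref{1.2} we have $\ell(\beta)=1/q$. This lies in $\ell(L)$, and so $\ell(N)=\ell(L)$. Suppose that $x\in N$ has positive coordinates and $\ell(x)<1/q$. For $i\le n-2$, the coordinate $x_i$ is a multiple of $y_i$. Since $y_i\ge1/u$ and $y_1+\dots+y_{n-2}=1/q-1/u$, we must have $x_i=y_i$.

Write $x-\beta=m\beta+z+\lambda$, with $m\in\Z$, $z\in\Z^n$ and $\lambda\in L$. The first $n-2$ coordinates show that $m$ is divisible by $\prod_{i\le n-2}(u_i+1)=u/q$, and hence $x-\beta\in L$. Both of its coordinates exceed $-1/(2u)$ and their sum is negative. It is therefore a non-zero point of the open square, which is impossible.
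\end{proof}

First, for any $q$, let $L$ be generated by $(\frac1{2u},\frac1{2u})$ and $(\frac1{2u-1},0)$. The hypotheses are immediate, and $\ell(L)$ is generated by $\frac1u$ and $\frac1{2u-1}$. Thus $r=2u^2-u$, which gives the lower bound in Theorem \ref{thm2}.

Second, for $q=1$, let $L$ be generated by $(\frac1{2u},0)$ and $(\frac1{2u^2},\frac1{2u})$. This lattice contains $(\frac12,0)$ and $(0,\frac12)$, and meets the open square only at $0$. The values of $\ell$ on the two generators are $\frac{u}{2u^2}$ and $\frac{u+1}{2u^2}$, so $r=2u^2$. These are the examples of Theorem \ref{thm1}.

Third, for $q=1$, identify $\R^2$ with $\mathbb C$ and take $L=(A-\mathrm i)^{-1}\Z[\mathrm i]$, where $A=2u-1$. Put $D=A^2+1$. Since $(A-\mathrm i)(1+\mathrm i)/2=u+(u-1)\mathrm i$, the lattice contains $(\frac12,\frac12)$. Its four shortest vectors have sup norm $A/D\ge1/(2u)$, and all other non-zero vectors have sup norm at least $D^{-1/2}\ge1/(2u)$. The group $\ell(L)$ is generated by $(A\pm1)/D$, and so
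$$
r=D/2=2u^2-2u+1 .
$$
Here $B=0$, because every $e_i$ is primitive in $N$. Indeed, suppose that $\tau e_i=m\beta+z+\lambda$. If $i\le n-2$, then $m(1+\mathrm i)/(2u)\in L$, which forces $u\mid m$ and so $\tau\in\Z$. If $i>n-2$, then $\tau e_i\in L$ as in the lemma, so $\tau(A-\mathrm i)\in\Z[\mathrm i]$ and again $\tau\in\Z$.

\section{Completing the proof of Theorem \ref{thm2}}

\noindent We return to the sequence \eqref{3.4} and the notation of Section 2. By Section 4 we may assume that $k=n$, so that $\beta=(b_1,\ldots,b_n)$ with $b_n=\eps$, and $\ell$ is the sum of the coordinates. Already \eqref{2.2} and \eqref{3.6} give $r\le(2+o(1))u^2$, and our task is to remove the error term.

From \eqref{2.2} and \eqref{3.4} we have $E_{n-2}\,b_{n-1}<1/(2u)$. Proposition \ref{prop3.2} gives $E_{n-2}\ge1-O^*(\eta)$ and $b_{n-1}+b_n\ge(1-O^*(\eta))/u$. These inequalities are therefore all nearly equalities, and using also the second claim in Proposition \ref{prop3.2}(ii) we obtain
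\begin{equation}\label{6.1}
b_{n-1},\ b_n=\frac{1+O^*(\eta)}{2u},\qquad\delta_i:=b_i-y_i=O^*(\eta y_i)\quad(i\le n-2).
\end{equation}
Summing, the integer $qa$ is $1+o(1)$, and so $a=1/q$.

\begin{lemma}\label{lem6.1}
If $u$ is large, then $1/\eps$ and all the $b_i/\eps$ are integers, and $b_{n-1}=b_n=\eps$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem2.2} to the box $\prod_i(0,b_i)$. By \eqref{3.4} and \eqref{3.6}, the resulting set $Y$ satisfies
\begin{equation}\label{6.2}
(1-o(1))\,j|K|\le|Y|\le\lceil j/q\rceil\,|K| .
\end{equation}
We shall deduce that $K$ is trivial and $j=1$.

A non-zero element of $K$ has integral coordinate sum, and so has at least two non-integral coordinates. Thus if $K$ is non-trivial, its projection to some coordinate $i\ge2$ has order $m\ge2$. By \eqref{6.1} we have $b_i\le0.34$. An open interval of this length contains at most $\lceil0.34m\rceil\le2m/3$ of any $m$ equally spaced points in $\R/\Z$. Hence $|Y|\le\frac23j|K|$, contradicting \eqref{6.2}.

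Next suppose that $j\ge2$. If $q\ge2$ then $\lceil j/q\rceil\le2j/3$, which again contradicts \eqref{6.2}. So $q=1$, and $n$ is large. The last coordinates of the points of $Y$ are distinct, and they occupy all but $o(j)$ of $j$ consecutive terms of a progression with difference $1/M$. For $1\le h\le\lceil j/2\rceil$ there are at least $j/3$ pairs of terms at distance $h/M$, and each missing term belongs to at most two of them. Taking differences of points of $Y$, we therefore find $x^{(h)}\in N_0$ with $x_n^{(h)}=h/M$ and $|x^{(h)}_i|<b_i$ for all $i$. Since $K$ is trivial, the vectors
$$
x^{(h+1)}-x^{(h)}-x^{(1)}\quad(h<\lceil j/2\rceil),\qquad\beta-x^{(\lfloor j/2\rfloor)}-x^{(\lceil j/2\rceil)}
$$
lie in $\Z^n$. For $i\ge3$ their $i$-th coordinates are less than $3b_i<1$ in size, and so vanish. Hence $x_i^{(1)}=b_i/j$ for all $i\ge3$. Lemma \ref{lem2.3} now applies with $t=2$, $v=x^{(1)}$ and $\kappa=1/j$. It gives $\frac12\cdot\frac13\le\frac1{6j}+o(1)$, which is false.

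Thus $N_0/\Z^n$ has order $M$, and $\eps=1/(qM)$. Since $q\beta\in N_0$, we conclude that $\beta/\eps\in\Z^n$. Finally the integer $b_{n-1}/\eps$ is $1+o(1)$ by \eqref{6.1}.
\end{proof}

\begin{lemma}\label{lem6.2}
If $u$ is large, then $\delta_t\le0$ for all $t\le n-2$.
\end{lemma}
\begin{proof}
For $i<t$ the number $u_ty_i$ is an integer, so
$$
\beta'=(u_t+1)\beta-\sum_{i<t}u_ty_ie_i-e_t
$$
lies in $N$. By \eqref{1.2} we have $\ell(\beta')=1/q$. The coordinates of $\beta'$ are $b_i+u_t\delta_i$ for $i<t$, then $(u_t+1)\delta_t$, and $(u_t+1)b_i$ for $i>t$. Suppose that
\begin{equation}\label{6.3}
u_t|\delta_i|\le y_i/2\qquad\text{for all } i<t .
\end{equation}
Then every coordinate other than the $t$-th exceeds $\eps$. If $\delta_t>0$, then the $t$-th coordinate $(u_t+1)b_t-1$ is a positive multiple of $\eps$ by Lemma \ref{lem6.1}. In that case $\beta'$ is a minimal point whose coordinates are all at least $\eps$, with at most one equal to $\eps$. Since $\beta$ has two coordinates equal to $\eps$, this contradicts the choice of $\beta$.

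It remains to verify \eqref{6.3}. For $t\le n-3$ it follows from \eqref{6.1}, because $u_t\le u^{1/4}$. Hence $\delta_1,\ldots,\delta_{n-3}$ are all non-positive. Their sum is $1/u-2\eps-\delta_{n-2}$, which is $O^*(1/u)$ by \eqref{6.1}, and so each of them is $O^*(1/u)$. For $i\le n-3$ we thus have $u_{n-2}|\delta_i|=O^*(u^{-1/2})$, while $y_i\ge\frac12u^{-1/4}$. This gives \eqref{6.3} for $t=n-2$ as well.
\end{proof}

Put $\Delta=\sum_{i\le n-2}|\delta_i|$. By the last two lemmas $\Delta=2\eps-1/u$, so that $b_{n-1}=(1+u\Delta)/(2u)$, and $u\Delta=o(1)$ by \eqref{6.1}. Since $1/y_i\le u/2$ for $i\le n-2$, we conclude that
$$
b_1\cdots b_{n-1}=\frac qu\prod_{i\le n-2}\Big(1-\frac{|\delta_i|}{y_i}\Big)\cdot\frac{1+u\Delta}{2u}
\ge\frac q{2u^2}\Big(1-\frac{u\Delta}2\Big)(1+u\Delta)\ge\frac q{2u^2}.
$$
Now \eqref{2.2} gives $r\le2u^2$, contradicting \eqref{3.4}. Together with \eqref{3.3} and the examples of Section 5, this proves Theorems \ref{thm1} and \ref{thm2}.

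\begin{thebibliography}{99}

\bibitem{Am} F. Ambro, {\sl On the classification of toric singularities}, in Combinatorial aspects of commutative algebra, Contemp. Math. {\bf 502}, Amer. Math. Soc., 2009.

\bibitem{Av1} G. Averkov, {\sl On the size of lattice simplices with a single interior lattice point}, SIAM J. Discrete Math. {\bf 26} (2012).

\bibitem{Av2} G. Averkov, {\sl Local optimality of Zaks--Perles--Wills simplices}, Adv. in Appl. Math. {\bf 112} (2020).

\bibitem{AKN} G. Averkov, J. Kr\"umpelmann and B. Nill, {\sl Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results}, Adv. Math. {\bf 274} (2015).

\bibitem{CH} G. Chen and J. Han, {\sl Boundedness of $(\epsilon,n)$-complements for surfaces}, Adv. Math. {\bf 383} (2021).

\bibitem{ETW} L. Esser, B. Totaro and C. Wang, {\sl Calabi--Yau varieties of large index}, arXiv preprint (2022).

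\bibitem{HLL} J. Han, J. Liu and Y. Luo, {\sl ACC for minimal log discrepancies of terminal threefolds}, arXiv preprint (2022).

\bibitem{H} D. Hensley, {\sl Lattice vertex polytopes with interior lattice points}, Pacific J. Math. {\bf 105} (1983).

\bibitem{K} M. Kawakita, {\sl The index of a threefold canonical singularity}, Amer. J. Math. {\bf 137} (2015).

\bibitem{NS} Y. Nakamura and K. Shibata, {\sl Shokurov's index conjecture for quotient singularities}, arXiv preprint (2022).

\bibitem{P} O. Pikhurko, {\sl Lattice points in lattice polytopes}, Mathematika {\bf 48} (2001).

\bibitem{S} K. Soundararajan, {\sl Approximating $1$ from below using $n$ Egyptian fractions}, arXiv:math/0502247 (2005).

\end{thebibliography}

\end{document}
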